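# A direct proof of the Borichev–Sodin stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev and Sodin proved that stable density of functions of exponential type less than $a$ in a weighted $L^2$ space survives exponentially small perturbations of the measure. We give a short proof that works directly in $L^2$, using two textbook facts about functions in a half-plane and the Schwarz lemma. The same proof covers polynomials. Applied twice, it also gives the Borichev–Sodin theorem on orthogonal spectral measures, with one hypothesis removed.

## 1. Introduction

Measures are non-negative and locally finite unless stated otherwise. We write $\|f\|_\mu$ for the norm in $L^2(\mu)$, and put $d\mu_t=(1+|x|)^t\,d\mu$. A measure $\mu$ on $\mathbb R$ has *at most polynomial growth* if $\mu_{-s}$ is finite for some $s$. A space of functions is *stably dense* in $L^2(\mu)$ if it is contained and dense in $L^2(\mu_t)$ for every $t\ge0$.

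Let $\mathcal E(a)$ be the Fourier image of $C_0^\infty(-a,a)$. It consists of the entire functions of exponential type less than $a$ that decay on $\mathbb R$ faster than every power. The *type* $T(\mu)$ is the infimum of those $a$ for which $\mathcal E(a)$ is dense in $L^2(\mu)$.

Given $\delta>0$, put
$$
r(x)=e^{-\delta|x|},\qquad I_x=[x-r(x),\,x+r(x)],\qquad 2I_x=[x-2r(x),\,x+2r(x)].
$$
We write $\mu\preccurlyeq\nu$ if there are $\delta>0$, $C>0$ and $n\ge0$ such that
$$
\mu(I_x)\le C(1+|x|)^n\bigl(\nu(2I_x)+r(x)^2\bigr),\qquad x\in\mathbb R. \tag{1}
$$

**Theorem A** (Borichev–Sodin [1, Theorem 1.3]). *Let $\nu$ have at most polynomial growth, and let $\mu\preccurlyeq\nu$. If $\mathcal E(a)$ is stably dense in $L^2(\nu)$, then $\mathcal E(a)$ is dense in $L^2(\mu)$.*

It follows that $T(\mu)\le T(\nu)$. Borichev and Sodin also use Theorem A to construct non-classical orthogonal spectral measures of Schrödinger operators [1, Theorem 1.9], answering a question of Marchenko.

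### Previous proofs

The proof in [1] has three stages.

1. A version of Bakan's theorem transfers the problem to weighted uniform approximation.
2. A version of de Branges' theorem, proved through a Chebyshev extremal problem, turns non-density into the existence of an entire function of Krein's class.
3. The zeros of that function are moved, and the resulting infinite product is estimated.

Poltoratski [5] later deduced the stability of the type from his general solution of the type problem. That route rests on a much deeper theorem, which determines the number $T(\mu)$ rather than density at a prescribed $a$. I know of no other proof of Theorem A.

Earlier, Yuditskii [6] used a compact operator to treat the polynomial analogue in a special case, where $\mu-\nu$ is a non-negative measure with an exponential moment. Borichev and Sodin use his idea for measures added on the imaginary axis. They ask whether it can handle general perturbations $\mu\preccurlyeq\nu$, which also move mass [1, §3.1].

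### What is new

We show that the compactness idea behind Yuditskii's argument suffices for all of Theorem A, and that no operator is needed. The two new steps are an elementary comparison inequality (Lemma 3) and the use of functions with a zero of high order to remove its error term. They replace all three stages above. The remaining ingredient is a classical estimate of M. Riesz type (Lemma 2), which we prove in full.

The argument uses only two properties of $\mathcal E(a)$. Put $d\Pi(t)=dt/(1+t^2)$. Call a non-zero complex linear space $\mathcal A$ of entire functions *admissible* if:

- **(A1)** For $f\in\mathcal A$ we have $zf\in\mathcal A$, and $f/(z-\zeta)\in\mathcal A$ whenever $f(\zeta)=0$.
- **(A2)** There is $a\ge0$ such that every $f\in\mathcal A$ has exponential type at most $a$ and satisfies $\log^+|f|\in L^1(\Pi)$.

Both $\mathcal E(a)$ and the space of polynomials are admissible. By (A1), the functions of an admissible space have no common zero.

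**Theorem 1.** *Let $\mathcal A$ be admissible, let $\nu$ have at most polynomial growth, and let $\mu\preccurlyeq\nu$. If $\mathcal A$ is stably dense in $L^2(\nu)$, then $\mathcal A$ is stably dense in $L^2(\mu)$.*

This contains Theorem A, with the same $a$, as well as the polynomial version stated in [1, §3.1]. The whole proof is in Section 2. Sections 3 and 4 derive the consequences for types and for spectral measures.

## 2. Proof of Theorem 1

For $0\le w\in L^1(\Pi)$ and $y>0$, let
$$
P_yw(x)=\frac1\pi\int_{\mathbb R}\frac{y\,w(t)\,dt}{(x-t)^2+y^2}.
$$
Recall that $P_yP_{y'}=P_{y+y'}$. In particular, $\int P_yw\,d\Pi=\pi P_{y+1}w(0)<\infty$. We use two standard facts [2, Chapter III].

- **(F1)** If $f$ is entire of exponential type at most $a$, and $\log|f|\le w$ on $\mathbb R$ with $0\le w\in L^1(\Pi)$, then $\log|f(x\pm iy)|\le ay+P_yw(x)$ for $y>0$.
- **(F2)** If $K\not\equiv0$ is bounded and analytic in the closed upper or lower half-plane, then $\log|K|\in L^1(\Pi)$.

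### The classical estimate

**Lemma 1.** *Let $0\le w\in L^1(\Pi)$, $a\ge0$ and $\varepsilon>0$. There is a constant $C$ such that every entire $f$ of exponential type at most $a$ with $\log|f|\le w$ on $\mathbb R$ satisfies*
$$
|f(x+iy)|\le Ce^{\varepsilon|x|+(a+1)|y|},\qquad x,y\in\mathbb R.
$$

*Proof.* Fix $0<\eta\le1$ with $(a+1)\eta\le\varepsilon$, and put $Y=|y|+\eta(1+|x|)$. Apply (F1) twice, first going up from the real axis by $(Y+y)/2$, and then going down by $(Y-y)/2$. This gives
$$
\log|f(x+iy)|\le aY+P_Yw(x).
$$
We have $Y\ge\eta$. Also $Y+|x-t|\ge\eta(1+|t|)$, so $(x-t)^2+Y^2\ge\eta^2(1+t^2)/2$. Hence, for any $R>0$,
$$
P_Yw(x)\le\frac1{\pi\eta}\int_{-R}^Rw\,dt+\frac{2Y}{\pi\eta^2}\int_{|t|>R}w\,d\Pi .
$$
Choose $R=R(w,\eta)$ so that the last term is at most $Y$. Then $\log|f(x+iy)|\le(a+1)Y+C(w,\eta)$. ∎

The next argument goes back to M. Riesz and Mergelyan; compare [2, Chapter VI] and [4, §3].

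**Lemma 2.** *Suppose that an admissible space $\mathcal A\subset L^2(\mu)$ is not dense. Then for every $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$
|f(x+iy)|\le C_\varepsilon\, e^{\varepsilon|x|+(a+1)|y|}\,\|f\|_\mu,\qquad f\in\mathcal A,\quad x,y\in\mathbb R. \tag{2}
$$

*Proof.* Choose $h$ with $\|h\|_\mu=1$ and $\int fh\,d\mu=0$ for all $f\in\mathcal A$. For $z\notin\mathbb R$ put
$$
K_f(z)=\int\frac{f(t)h(t)}{t-z}\,d\mu(t),\qquad\text{so that}\qquad |K_f(z)|\le\frac{\|f\|_\mu}{|\operatorname{Im}z|}.
$$
Take $\varphi\in\mathcal A$ that is non-zero at some point of the support of $|h|^2\mu$. Then $\varphi h\mu$ is a non-zero finite complex measure, so its Cauchy transform $K_\varphi$ is not identically zero off $\mathbb R$. Assume that $K_\varphi\not\equiv0$ in the upper half-plane. Otherwise, replace $i$ by $-i$ below.

By (A1), the function
$$
t\mapsto\frac{f(t)\varphi(z)-\varphi(t)f(z)}{t-z}
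$$
belongs to $\mathcal A$. Integrating it against $h\mu$ gives $fK_\varphi=\varphi K_f$. Thus, if $\|f\|_\mu\le1$,
$$
\log|f(t+i)|\le w(t):=\log^+|\varphi(t+i)|+\log^+\frac1{|K_\varphi(t+i)|},\qquad t\in\mathbb R .
$$
The first summand is in $L^1(\Pi)$ by (F1), and the second by (F2). Since $w$ does not depend on $f$, Lemma 1 applied to $f(\cdot+i)$ gives (2). ∎

### The comparison inequality

For an entire function $f$ and $x\in\mathbb R$, put $M_f(x)=\max_{|z-x|\le3}|f(z)|$.

**Lemma 3.** *Suppose that $\nu$ has at most polynomial growth and that (1) holds. There is a constant $C$ such that, for every entire $f$,*
$$
\|f\|_\mu^2\le C\|f\|_{\nu_n}^2+C\int_{\mathbb R}M_f(x)^2e^{-\delta|x|/2}\,dx. \tag{3}
$$

*Proof.* Fix $x$, and write $r=r(x)$, $M=M_f(x)$ and $m=\min_{2I_x}|f|\le M$. Cauchy's estimate gives $|f'|\le M$ on $2I_x\subset[x-2,x+2]$. So $|f|\le m+3rM$ on $I_x$, and
$$
\int_{I_x}|f|^2d\mu\le2m^2\mu(I_x)+18r^2M^2\mu(I_x).
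$$
In the first term, (1) gives
$$
m^2\mu(I_x)\le C(1+|x|)^n\Bigl(\int_{2I_x}|f|^2d\nu+r^2M^2\Bigr).
$$
In the second term, $\mu(I_x)$ is bounded by a polynomial in $|x|$, by (1) and the growth of $\nu$. Every polynomial in $|x|$ is $O(r(x)^{-1/2})$. Therefore
$$
\int_{I_x}|f|^2d\mu\le C\int_{2I_x}|f|^2d\nu_n+C\,r(x)^{3/2}M_f(x)^2. \tag{4}
$$

Since $e^{-2\delta}\le r(x)/r(t)\le e^{2\delta}$ when $|x-t|\le2$, we have for every $t$
$$
\int_{\{x:\,t\in I_x\}}\frac{dx}{r(x)}\ge2e^{-4\delta},\qquad
\int_{\{x:\,t\in 2I_x\}}\frac{dx}{r(x)}\le4e^{4\delta}.
$$
Integrating (4) against $dx/r(x)$ and applying Tonelli's theorem gives (3). ∎

### Conclusion of the proof

Since $\mu_t\preccurlyeq\nu$ for every $t\ge0$, it suffices to show that $\mathcal A$ is contained and dense in $L^2(\mu)$. Containment follows from (3) and Lemma 1, with $w=\log^+|f|$ and $\varepsilon=\delta/8$.

Suppose that $\mathcal A$ is not dense. Then (2) holds with $\varepsilon=\delta/8$.

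Fix $\varphi\in\mathcal A$ with $\varphi(i)=1$. For each $N\ge1$, stable density in $L^2(\nu)$ provides $p_N\in\mathcal A$ with
$$
\Bigl\|\frac{\varphi}{x-i}-p_N\Bigr\|_{\nu_{n+2N+2}}\le\frac1N .
$$
The function
$$
f_N(z)=z^N\bigl(\varphi(z)-(z-i)p_N(z)\bigr)
$$
belongs to $\mathcal A$ and satisfies $\|f_N\|_{\nu_n}\le1/N$ and $|f_N(i)|=1$. By (2) at the point $i$, the norms $\|f_N\|_\mu$ are bounded away from zero. So $g_N=f_N/\|f_N\|_\mu$ satisfies
$$
\|g_N\|_\mu=1,\qquad\|g_N\|_{\nu_n}\to0 .
$$

By (2), the functions $g_N$ are uniformly bounded on each disc. Since $g_N$ vanishes to order at least $N$ at the origin, the Schwarz lemma gives, for every $R$,
$$
\max_{|z|\le R}|g_N|\le2^{-N}\max_{|z|\le2R}|g_N|\longrightarrow0 .
$$
Hence $M_{g_N}(x)\to0$ for every $x$. By (2) again, $M_{g_N}(x)^2\le Ce^{\delta|x|/4}$ uniformly in $N$.

Now put $f=g_N$ in (3). The left side equals $1$, while the right side tends to $0$ by dominated convergence. This contradiction proves Theorem 1, and with it Theorem A. ∎

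## 3. The type

**Corollary** ([1, Corollary 1.4]). *If $\nu$ has at most polynomial growth and $\mu\preccurlyeq\nu$, then $T(\mu)\le T(\nu)$.*

*Proof.* Let $\mathcal E(a)$ be dense in $L^2(\nu)$, and let $b>a$. By Theorem 1, it suffices to show that $\mathcal E(b)$ is stably dense in $L^2(\nu)$.

Let $h\in L^2(\nu_t)$ annihilate $\mathcal E(b)$, and let $\varphi\in\mathcal E(b-a)$. The function $\varphi h(1+|x|)^t$ lies in $L^2(\nu)$. It annihilates $\mathcal E(a)$, because $\varphi\,\mathcal E(a)\subset\mathcal E(b)$. So $\varphi h=0$ almost everywhere with respect to $\nu$. The functions $\varphi$ have no common zero, so $h=0$. ∎

## 4. Orthogonal spectral measures

Let $0<a<\infty$, let $q\in C[0,a)$ be real, and let $\beta\in\mathbb R$. Let $\omega(\lambda,\cdot)$ solve the Sturm–Liouville problem
$$
-y''+qy=\lambda^2y,\qquad y(0)=1,\quad y'(0)=\beta .
$$
Write $L^2_0$ for the functions in $L^2(0,a)$ that vanish near $a$. For $u\in L^2_0$, put $Wu(\lambda)=\int_0^au(x)\omega(\lambda,x)\,dx$.

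A measure $\mu$ on $\mathbb R\cup i\mathbb R$, symmetric about the origin, is a *spectral measure* of the problem if $\|Wu\|_\mu=\|u\|_{L^2(0,a)}$ for all $u\in L_0^2$. It is *orthogonal* if, in addition, $WL^2_0$ is dense in the subspace of even functions in $L^2(\mu)$.

We use the same two classical results of inverse spectral theory as [1].

**(S1)** (Gelfand–Levitan, with refinements by Krein and Yavryan; see [3, Chapter 2], and [1, §1.4.2] for this formulation.) Put
$$
\Phi[\mu](x)=\int\frac{1-\cos\lambda x}{\lambda^2}\,d\mu(\lambda).
$$
A symmetric measure $\mu$ is a spectral measure of some problem on $[0,a)$ if and only if
$$
\int\frac{d\mu}{1+|\lambda|^2}<\infty,\qquad\Phi[\mu]\in C^3[0,2a),\qquad\Phi[\mu]'(+0)=1 .
$$
In that case $\beta=-\Phi[\mu]''(+0)$, and $q$ has as many continuous derivatives on $[0,a)$ as $\Phi[\mu]'''$ has on $[0,2a)$.

**(S2)** (Transformation operators; see [3, Chapters 1–2].) The space $WL_0^2$ coincides with the space of cosine transforms of $L^2_0$. In particular, it contains all even functions in $\mathcal E(a)$.

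**Theorem 2.** *Let $\nu$ be a spectral measure, supported on $\mathbb R$, of a problem on $[0,a)$ with potential $q_0$. Assume that $\mathcal E(a)$ is stably dense in $L^2(\nu)$. Let $\mu=\mu_{\mathbb R}+\mu_{i\mathbb R}$ be a symmetric measure, with the two parts carried by $\mathbb R$ and $i\mathbb R\setminus\{0\}$. Suppose that the finite limit*
$$
\psi(\lambda)=\lim_{R\to\infty}(\mu_{\mathbb R}-\nu)\bigl((\lambda,R]\bigr),\qquad\lambda\ge0,
$$
*exists, and that for some $\gamma>0$*
$$
\int_0^\infty e^{\gamma\lambda}|\psi(\lambda)|\,d\lambda<\infty,\qquad\int e^{\gamma|\lambda|^2}d\mu_{i\mathbb R}(\lambda)<\infty. \tag{5}
$$
*Then $\mu$ is an orthogonal spectral measure of a problem on $[0,a)$ whose potential has as many continuous derivatives as $q_0$.*

This is [1, Theorem 1.9] without its hypothesis that $\operatorname{supp}\mu_{\mathbb R}$ is not the zero set of an entire function of type at most $a$. That hypothesis serves in [1] to pass from density to stable density. It is unnecessary because the relation $\mu\preccurlyeq\nu$ is unchanged when $\mu$ is replaced by $\mu_t$.

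*Proof.* Put $\sigma=\mu_{\mathbb R}-\nu$. Since $\psi(R)\to0$ as $R\to\infty$, integration by parts gives, for every bounded Lipschitz function $k$,
$$
\lim_{R\to\infty}\int_{(0,R]}k\,d\sigma=k(0)\psi(0)+\int_0^\infty k'(\lambda)\psi(\lambda)\,d\lambda. \tag{6}
$$

*Step 1: $\mu$ is a spectral measure.* This step is as in [1]. Taking $k=(1+\lambda^2)^{-1}$ in (6) and using (5), we get $\int(1+|\lambda|^2)^{-1}d\mu<\infty$. Next take
$$
k=\frac{1-\cos\lambda x}{\lambda^2}=\int_0^x(x-s)\cos\lambda s\,ds .
$$
Each $x$-derivative of $\partial_\lambda k$ grows at most polynomially in $\lambda$, locally uniformly in $x$. By (5), (6) and symmetry, $\Phi[\mu_{\mathbb R}]-\Phi[\nu]$ is an even $C^\infty$ function on $\mathbb R$. (An atom of $\sigma$ at $0$ contributes a multiple of $x^2$.) By (5), $\Phi[\mu_{i\mathbb R}]$ is even and entire.

So $\Phi[\mu]$ has the same smoothness on $[0,2a)$ as $\Phi[\nu]$, and the same first derivative at $+0$. By (S1), $\mu$ is a spectral measure, and its potential has the stated smoothness.

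*Step 2: the real axis.* Take $\delta=\gamma/3$. For $x>2$, let $k$ equal $1$ on $I_x$, vanish outside $2I_x$, and interpolate linearly in between. By (5) and (6),
$$
\mu_{\mathbb R}(I_x)-\nu(2I_x)\le\int k\,d\sigma\le\frac1{r(x)}\int_{x-2}^\infty|\psi|\,d\lambda\le Ce^{(\delta-\gamma)x}=Cr(x)^2 .
$$
The resulting bound also holds for $x<-2$ by symmetry, and for $|x|\le2$ after enlarging $C$. Thus $\mu_{\mathbb R}\preccurlyeq\nu$. By Theorem 1, $\mathcal E(a)$ is stably dense in $L^2(\mu_{\mathbb R})$.

*Step 3: the imaginary axis.* We pass to the variable $s=\lambda^2$. Let
$$
\mathcal B=\{F\text{ entire}:\ F(\lambda^2)\in\mathcal E(a)\}.
$$
This space is admissible. It inherits (A1) from $\mathcal E(a)$, by factoring $\lambda^2-\zeta$ into linear factors. It satisfies (A2) because $|F(s)|\le C_Fe^{a|s|^{1/2}}$.

Let $\rho^+$ and $\rho^-$ be the images of $\mu_{\mathbb R}$ and $\mu_{i\mathbb R}$ under $\lambda\mapsto\lambda^2$. Both are measures on $\mathbb R$, and $\rho^+$ has at most polynomial growth by Step 1.

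Taking the even part of a function preserves $\mathcal E(a)$ and is a contraction in each space $L^2\bigl((1+\lambda^2)^t\mu_{\mathbb R}\bigr)$. So Step 2 shows that $\mathcal B$ is stably dense in $L^2(\rho^+)$. By (5),
$$
\rho^-(I_x)\le Ce^{-\gamma|x|}\le Cr(x)^2,
$$
and therefore $\rho^++\rho^-\preccurlyeq\rho^+$.

By Theorem 1 again, $\mathcal B$ is dense in $L^2(\rho^++\rho^-)$. Equivalently, the even functions in $\mathcal E(a)$ are dense among the even functions in $L^2(\mu)$. By (S2), $\mu$ is orthogonal. ∎
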